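\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1.} \emph{#2}}

\begin{document}

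\title[A contraction principle for nonlocal traffic models]{An $\mathrm L^1$-contraction principle for nonlocal traffic models and their local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traffic models of the form $\partial_tu_\eps+\partial_xF(u_\eps,u_\eps\ast\gamma_\eps)=0$, where $\gamma_\eps$ is a monotone downstream kernel and $F$ is non-increasing in its second argument. These equations do not contract the $\mathrm L^1$-distance, and the total variation of $u_\eps$ can blow up as $\eps\searrow0$. We prove that both defects are confined to the scale of the kernel. For a finite look-ahead distance, the $\mathrm L^1$-distance between any two solutions is non-increasing once one disregards, on each stretch of road, as many vehicles as fit into that distance. In the same sense, the total variation never exceeds its initial value. We use this principle to prove strong convergence to the local entropy solution for bounded data and for fluxes that are nonlinear in the local density, including the Arrhenius look-ahead model. We also show that, on stationary ergodic roads, the local limit exists almost surely and is governed by a deterministic flux.
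\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:cle}
\begin{cases}
\partial_tu_\eps+\partial_xF(u_\eps,w_\eps)=0, & t>0,\ x\in\R,\\
u_\eps(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
The unknown $u_\eps$ is a traffic density. The \emph{nonlocal impact} $w_\eps\coloneqq u_\eps\ast\gamma_\eps$, where $\gamma_\eps\coloneqq\eps^{-1}\gamma(\cdot/\eps)$, measures the congestion that a driver sees ahead. Throughout, the initial datum, the flux and the kernel satisfy
\begin{gather}
u_0\in\mathrm L^\infty(\R),\qquad 0\le u_0\le1,\label{ass:u0}\\
F\in\mathrm{Lip}([0,1]^2),\qquad \partial_wF\le0,\label{ass:F}\\
\gamma\in\mathrm L^\infty(\R),\quad \gamma\ge0,\quad \supp\gamma\subset\,]-\infty,0],\quad \textstyle\int\gamma=1,\quad \gamma\text{ non-decreasing in }]-\infty,0].\label{ass:gamma}
\end{gather}
The most studied flux is $F=uV(w)$. The models $F=g(u)V(w)$ of \cite{CG18} also belong to this class, and so does the Arrhenius model of Sopasakis and Katsoulakis \cite{SK06}, in which $F=u(1-u)e^{-aw}$ with $a>0$ and $\gamma=\mathbf 1_{[-1,0]}$. If $F$ is nonlinear in $u$, shocks form already for fixed $\eps$. We always work with the vanishing viscosity solution, described in Section~\ref{sec:prelim}.

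The local limit problem asks whether $u_\eps$ and $w_\eps$ converge, as $\eps\searrow0$, to the entropy solution of
\begin{equation}\label{eq:cl}
\partial_tu+\partial_xf(u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
with $f(u)\coloneqq F(u,u)$. For $F=uV(w)$, the exponential kernel was treated in \cite{BS20,CCDKP23}. For convex kernels and data of bounded variation, \cite{CCMS23} bounds $\TV(w_\eps)$ and proves the convergence of $w_\eps$. De Nitti and Huang \cite{DH25} then obtained the convergence of $u_\eps$ from the Volterra equation that links the two quantities. Compensated compactness yields the convergence of $w_\eps$ for strictly monotone kernels, and for the piecewise constant kernel with affine $V$ \cite{CDH25}. Keimer and Pflug \cite{KP26} proved weak-$\ast$ convergence for all monotone kernels by passing to a Hamilton--Jacobi equation. In all these results the flux is linear in the local density. We know of no convergence theorem for general data that covers the Arrhenius model.

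The basic obstacle is that \eqref{eq:cle} lacks the $\mathrm L^1$-contraction on which the theory of \eqref{eq:cl} rests. Indeed, $\TV(u_\eps)$ can blow up as $\eps\searrow0$ \cite{CCMS21}, which excludes any $\mathrm L^1$-Lipschitz estimate that is uniform in $\eps$. For non-convex kernels, even $\TV(w_\eps)$ can increase \cite[Theorem 1.4]{CCMS23}.

In this work, we show that the contraction fails only at the scale of the kernel. For an interval $J$, a bounded function $v$ and a threshold $A\ge0$, let
\[
\cN_A^\pm(v;J)\coloneqq\sup\sum_j\Big(\pm\int_{J_j}v\d x-A\Big)_+,\qquad \cN_A\coloneqq\cN_A^++\cN_A^-,
\]
where the supremum runs over finite families of non-overlapping compact intervals $J_j\subset J$. We omit $J$ if $J=\R$. Thus $\cN_0$ is the $\mathrm L^1$-norm, and $\cN_A$ disregards $A$ vehicles on each stretch of road. The quantity $\cN_A(v;J)$ is the \emph{truncated variation} of a primitive of $v$. For compact $J$, it equals the infimum of $\|v-r'\|_{\mathrm L^1(J)}$ over all $r$ with $|r|\le A/2$; see \cite{LM13}.

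The principle does not require the road to be homogeneous. Fix $L>0$. Let $\mathfrak F$ be the set of functions $F(s,y,u,w)$ on $\R^2\times[0,1]^2$ that are bounded by $L$, are $L$-Lipschitz in each variable, are non-increasing in $w$, and do not depend on $(s,y)$ when $u\in\{0,1\}$. For $F\in\mathfrak F$, we consider
\begin{equation}\label{eq:het}
\partial_tu_\eps+\partial_xF\big(\tfrac t\eps,\tfrac x\eps,u_\eps,w_\eps\big)=0.
\end{equation}
This includes \eqref{eq:cle} if $L$ is large enough. It also includes fluxes $k(s,y)g(u)V(w)$ with $k,g\ge0$ and $g(0)=g(1)=0$. We denote the tail of the kernel by $\tau(R)\coloneqq\int_{-\infty}^{-R}\gamma$.

\begin{theorem}[Contraction]\label{th:contraction}
Let $F\in\mathfrak F$, let $\gamma$ satisfy \eqref{ass:gamma}, and let $u_\eps,\tilde u_\eps$ solve \eqref{eq:het} with data $u_0,\tilde u_0$ as in \eqref{ass:u0}. For all $R>0$, $A\ge\eps R$ and $t\ge0$,
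\[
\cN^\pm_{A+2L\tau(R)t}\big(u_\eps(t)-\tilde u_\eps(t)\big)\le\cN_A^\pm(u_0-\tilde u_0).
\]
In particular, if $\supp\gamma\subset[-1,0]$, then
\[
t\mapsto\cN_\eps\big(u_\eps(t)-\tilde u_\eps(t)\big)\quad\text{is non-increasing and bounded by }\|u_0-\tilde u_0\|_{\mathrm L^1(\R)}.
\]
\end{theorem}

The theorem allows vacuum and needs no smallness, regularity or convexity. Its proof also yields a sharp substitute for the missing total variation bound.

\begin{corollary}[Total variation]\label{cor:tv}
Assume \eqref{ass:u0}--\eqref{ass:gamma}, $\supp\gamma\subset[-1,0]$ and $\TV(u_0)<+\infty$, and let $u_\eps$ solve \eqref{eq:cle}. For every $t\ge0$, there is a Lipschitz function $r$ such that
\[
\|r\|_{\mathrm L^\infty(\R)}\le\eps/2,\qquad \TV\big(u_\eps(t)-r'\big)\le\TV(u_0).
\]
\end{corollary}

Our main application is the strong local limit for general fluxes.

\begin{theorem}[Strong convergence]\label{th:strong}
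Assume \eqref{ass:u0}--\eqref{ass:gamma}. Suppose that $F\in\mathrm C^2([0,1]^2)$, that $\partial_wF<0$ in $]0,1[^2$, and that $\int|z|^{1+\theta}\gamma(z)\d z<+\infty$ for some $\theta>0$. Let $u_\eps$ solve \eqref{eq:cle}, and let $u$ be the entropy solution of \eqref{eq:cl}. Then, for all $t>0$ and $1\le p<\infty$,
\[
w_\eps(t)\to u(t)\quad\text{in }\mathrm L^p_\loc(\R)\text{ as }\eps\searrow0.
\]
Moreover, $u_\eps(t)\to u(t)$ in $\mathrm L^p_\loc(\R)$ if at least one of the following conditions holds:
\begin{enumerate}[\upshape(a)]
\item the pointwise derivative $\gamma'$ is positive on a set of positive measure;
\item for every $c\in\,]0,1[$, the function $F(\cdot,c)$ is not affine on any interval.
\end{enumerate}
\end{theorem}

Every convex kernel satisfies (a). The Arrhenius flux satisfies (b), so the theorem covers that model with its original kernel. The limit flux $f$ need not be genuinely nonlinear. Compared with \cite{DH25}, we ask slightly more of $V$ and of the tail of $\gamma$, and we obtain no rate of convergence.

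The second application concerns roads whose conditions fluctuate at the look-ahead scale. We give $\mathfrak F$ the topology of locally uniform convergence, for which it is compact.

\begin{theorem}[Random roads]\label{th:random}
Let $\gamma$ satisfy \eqref{ass:gamma}, and let $\mathbb P$ be a probability measure on $\mathfrak F$ that is invariant and ergodic under translations in $(s,y)$. There is a Lipschitz function $\bar f$, depending only on $\mathbb P$ and $\gamma$, with the following property. For $\mathbb P$-a.e.\ $F$, every $u_0$ as in \eqref{ass:u0} and every $t\ge0$, the solution $u_\eps(t)$ of \eqref{eq:het} converges weakly-$\ast$ in $\mathrm L^\infty(\R)$ to $u(t)$, where $u$ is the entropy solution of \eqref{eq:cl} with flux $\bar f$.
\end{theorem}

Several ingredients of the proofs come from earlier work. The comparison principle for primitives has been used for traffic models in \cite{FS15,KP26}. Tracing extrema backward in time is the idea behind Matano's lap number \cite{Mat82}. Our observation is that it survives nonlocal interactions for oscillations larger than the interaction range. Section~\ref{sec:strong} also uses two-point maximum principles in the manner of \cite{AC09}, the sliding method \cite{BN91}, and Tartar's choice of the flux as an entropy \cite{Tar79}. The construction of $\bar f$ from stationary states follows the strategy of \cite{BGRS14} for attractive particle systems, with Theorem~\ref{th:contraction} in place of attractiveness.

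\section{Preliminaries}\label{sec:prelim}

Let $\mu$ be the measure on $]0,+\infty[$ such that $\mu(]z,+\infty[)=\gamma(-z)$ for a.e.\ $z>0$, and let $\kappa<+\infty$ be its mass. Then $\int z\d\mu=1$ and $\int(z-R)_+\d\mu=\tau(R)$. If $U_\eps$ is a primitive of $u_\eps$ in $x$, then
\[
w_\eps=\cI_\eps U_\eps,\qquad \partial_xw_\eps=\cI_\eps u_\eps,\qquad\text{where}\quad \cI_\eps U(x)\coloneqq\frac1\eps\int\big(U(x+\eps z)-U(x)\big)\d\mu(z).
\]
The second identity is the Volterra equation of \cite{DH25}.

By a \emph{solution} of \eqref{eq:het} we mean a function $u_\eps=\partial_xU_\eps$ with values in $[0,1]$, where $U_\eps$ is a Lipschitz viscosity solution of
\begin{equation}\label{eq:hj}
\partial_tU_\eps+F\big(\tfrac t\eps,\tfrac x\eps,\partial_xU_\eps,w_\eps(t,x)\big)=0.
\end{equation}
Here $w_\eps=\cI_\eps U_\eps$ is treated as a given Lipschitz coefficient. We also call $U_\eps$ a solution, and we call it \emph{entire} if it is defined on $\R^2$. Note that $|\partial_tU_\eps|\le L$, that $u_\eps$ solves \eqref{eq:het} in distributions, and that locally uniform limits of solutions are solutions. The rescaling $U\mapsto\eps U(\cdot/\eps)$ reduces statements for fixed $\eps$ to the case $\eps=1$, in which we drop the subscript.

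\begin{lemma}[Comparison]\label{lm:comp}
Let $Z$ be the difference of two solutions of \eqref{eq:hj}, and let $R>0$. Then $\sup Z(t,\cdot)\le\sup Z(0,\cdot)$, and
\begin{equation}\label{eq:cone}
Z(t,x)\le\max_{|y-x|\le3Lt}Z(0,y)+\eps R+L\tau(R)t.
\end{equation}
Moreover, if $\eps=1$ and $0<L\kappa\delta\le1$, then, with $C=C(L,\kappa)$,
\begin{equation}\label{eq:onestep}
Z(t+\delta,x)\le\max_{[x-L\delta,\,x+R+L\delta]}Z(t,\cdot)+L\tau(R)\delta+C\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps=1$ and $Z=U-\tilde U$. Since $F(\cdot,\tilde w)-F(\cdot,w)\le L(\cI Z)_+$, the function $U$ is a subsolution of the local equation solved by $\tilde U$, with right-hand side $L(\cI Z)_+$. The classical comparison principle in cones \cite{CL83,Ish84} gives
\[
Z(t+\delta,x)\le m+L\delta\max_K(\cI Z)_+,\qquad m\coloneqq\max_{|y-x|\le L\delta}Z(t,y),
\]
where $K\coloneqq[t,t+\delta]\times[x-L\delta,x+L\delta]$. Put $m_z\coloneqq Z(t,x+\min\{z,R\})$. Using $|\partial_xZ|\le1$ and $|\partial_tZ|\le2L$, we obtain
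\begin{equation}\label{eq:basic}
Z(t+\delta,x)\le m+L\delta\int(m_z-m)_+\d\mu(z)+L\tau(R)\delta+C\delta^2.
\end{equation}
The right-hand side is non-decreasing in $m_z$, and also in $m$ because $L\kappa\delta\le1$. This proves \eqref{eq:onestep}.

Suppose now that $Z(t,y)\le a+be^{|y-x_0|/R}$ for all $y$, with $b\ge0$. With $B\coloneqq be^{(|x-x_0|+L\delta)/R}$, we have $m\le a+B$ and $m_z\le a+B(1+2z/R)$. Hence \eqref{eq:basic} yields
\[
Z(t+\delta,x)\le a+L\tau(R)\delta+C\delta^2+be^{(|x-x_0|+3L\delta)/R}.
\]
For any $\rho\ge0$, the hypothesis holds at time $0$ with $a=\max_{|y-x_0|\le\rho}Z(0,y)$ and $b=Re^{-\rho/R}$. Iterating and letting $\delta\to0$, we find
\[
Z(t,x_0)\le a+L\tau(R)t+Re^{(3Lt-\rho)/R}.
\]
The choice $\rho=3Lt$ gives \eqref{eq:cone}. Letting $\rho\to\infty$ and then $R\to\infty$ gives the first claim.
\end{proof}

\begin{lemma}[Well-posedness]\label{lm:wp}
For every primitive $U_0$ of a datum as in \eqref{ass:u0}, equation \eqref{eq:hj} has a unique solution. It is the locally uniform limit, as $\nu\searrow0$, of the solutions $U^\nu$ of \eqref{eq:hj} with right-hand side $\nu\partial_x^2U^\nu$. These satisfy $0\le\partial_xU^\nu\le1$.
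\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lm:comp}. Let $\eps=1$, and extend $F$ by projecting $(u,w)$ onto $[0,1]^2$. The viscous problem is a heat equation with a bounded, globally Lipschitz nonlinearity. It therefore has a global solution, which is classical for $t>0$, and $u\coloneqq\partial_xU^\nu$ is bounded on bounded time intervals.

On $\{u>1\}$, the flux depends only on $w$, so $\partial_tu-\nu\partial_x^2u=b\,\cI u$ there, with $0\le b\le L$. Thus $\varphi\coloneqq(u-1)_+$ satisfies $\partial_t\varphi-\nu\partial_x^2\varphi\le L\int\varphi(\cdot+z)\d\mu$, and Gronwall's lemma gives $\varphi=0$. In the same way, $u\ge0$. Duhamel's formula now shows that $|U^\nu(t,x)-U^\nu(s,x)|\le L|t-s|+C\sqrt{\nu|t-s|}$. We conclude by compactness and the stability of viscosity solutions.
\end{proof}

This notion of solution agrees with the usual ones. For $F=uV(w)$, it gives the unique weak solution of \cite{KP17}. For smooth $F(u,w)$ and data of bounded variation, differentiating the viscous equation gives $\TV(\partial_xU^\nu(t))\le e^{Ct/\eps}\TV(u_0)$. The convergence as $\nu\searrow0$ is then strong, and $u_\eps$ is an entropy solution in the sense of \cite{CG18}.

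We use below that, for a Lipschitz function $f$, the entropy solution of \eqref{eq:cl} is the $x$-derivative of the viscosity solution of $\partial_tU+f(\partial_xU)=0$; see \cite{KR02} and \cite[Theorem 3.3]{KP26}.

\begin{lemma}[Reduction to linear data]\label{lm:linear}
Let $F\in\mathfrak F$ and $f\in\mathrm{Lip}([0,1])$. Suppose that, for all $p\in[0,1]$ and $t_1\ge0$, the solution of \eqref{eq:hj} equal to $px$ at time $t_1$ converges locally uniformly to $px-f(p)(t-t_1)$ as $\eps\searrow0$. Then, for every datum, $U_\eps$ converges locally uniformly to the viscosity solution of $\partial_tU+f(\partial_xU)=0$. In particular, $u_\eps(t)$ and $w_\eps(t)$ converge weakly-$\ast$ to the entropy solution $u(t)$ of \eqref{eq:cl}.
\end{lemma}

\begin{proof}
Let $U$ be the limit of a subsequence. We apply \eqref{eq:cone} from time $t_1<t$, and let $\eps\to0$ and then $R\to\infty$. This gives
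\[
U(t,x)-px+f(p)(t-t_1)\le\max_{|y-x|\le3L(t-t_1)}\big(U(t_1,y)-py\big).
\]
If a smooth function $\phi$ touches $U$ from above at $(t,x)$, we choose $p=\partial_x\phi(t,x)\in[0,1]$. The right-hand side is then at most $U(t,x)-px-(t-t_1)\partial_t\phi(t,x)+o(t-t_1)$. Hence $\partial_t\phi+f(p)\le0$. The supersolution property is proved symmetrically, and uniqueness identifies $U$.
\end{proof}

For \eqref{eq:cle}, the functions $px-F(p,p)t$ are solutions, so the lemma applies with $f(p)=F(p,p)$.

\section{Proof of the contraction principle}

The main idea is that a maximum of the difference of two primitives can be followed backward in time through jumps of bounded length. If the neighboring minima are deep enough, they are too far away to be jumped over.

\begin{lemma}[Large oscillations are not created]\label{lm:trace}
Let $\eps=1$, let $Z$ be the difference of two solutions of \eqref{eq:hj}, and let $R,t>0$. Let $x_1<\dots<x_n$, and let $\sigma_i\in\{\pm1\}$ be alternating signs such that
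\[
\sigma_i\big(Z(t,x_i)-Z(t,x_{i-1})\big)>R+2L\tau(R)t\qquad\text{for }2\le i\le n.
\]
Then, for every $\lambda>0$, there are $y_1<\dots<y_n$ with $\sigma_iZ(0,y_i)\ge\sigma_iZ(t,x_i)-L\tau(R)t-\lambda$ for all $i$.
\end{lemma}

\begin{proof}
Let $\delta=t/N$ with $N$ large, and put $x_i^N\coloneqq x_i$. Applying \eqref{eq:onestep} to $\sigma_iZ$, we choose recursively $x_i^{k-1}\in[x_i^k-L\delta,x_i^k+R+L\delta]$ such that
\[
\sigma_iZ\big((k-1)\delta,x_i^{k-1}\big)\ge\sigma_iZ\big(k\delta,x_i^k\big)-L\tau(R)\delta-C\delta^2.
\]
The total loss along each chain is at most $L\tau(R)t+Ct\delta$. Since the inequalities in the hypothesis are strict, for small $\delta$ we have
\[
|x_i^k-x_{i-1}^k|\ge\sigma_i\big(Z(k\delta,x_i^k)-Z(k\delta,x_{i-1}^k)\big)>R+2L\delta\qquad\text{for all }i,k.
\]
In one step, $x_i^k-x_{i-1}^k$ changes by at most $R+2L\delta$, so it cannot change sign. We take $y_i\coloneqq x_i^0$, with $\delta$ so small that $Ct\delta\le\lambda$.
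\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contraction}]
By scaling and symmetry, it suffices to treat $\eps=1$ and $\cN^+$. Put $Z\coloneqq U-\tilde U$ and $A'\coloneqq A+2L\tau(R)t$. Consider intervals $[x_{2j-1},x_{2j}]$, $1\le j\le n$, in increasing order, on each of which $Z(t,\cdot)$ increases by more than $A'$. Let
\[
S\coloneqq\sum_{j=1}^n\big(Z(t,x_{2j})-Z(t,x_{2j-1})-A'\big).
\]
If $Z(t,x_{2j})-Z(t,x_{2j+1})\le A'$ for some $j$, then merging the two adjacent intervals does not decrease $S$. We may therefore assume that the increments between all consecutive points alternate in sign and exceed $A'$ in modulus. As $A\ge R$, Lemma~\ref{lm:trace} applies and gives
\[
\cN_A^+(u_0-\tilde u_0)\ge\sum_{j=1}^n\big(Z(0,y_{2j})-Z(0,y_{2j-1})-A\big)\ge S-2n\lambda.
\]
We let $\lambda\to0$ and take the supremum over all families. The last assertion follows by choosing $R=1$ and restarting at any time.
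\end{proof}

We also need a local version. For a compact interval $J$, let $J^t$ be $J$ enlarged by $3Lt$ on each side. If $A\ge\eps R$, then
\begin{equation}\label{eq:local}
\cN^\pm_{A+2\eps R+4L\tau(R)t}\big(u_\eps(t)-\tilde u_\eps(t);J\big)\le\cN_A^\pm(u_0-\tilde u_0;J^t).
\end{equation}
To see this, replace $\tilde u_0$ by $u_0$ outside $J^t$ and apply Theorem~\ref{th:contraction}. By \eqref{eq:cone}, the replacement changes $\tilde U_\eps(t,\cdot)$ on $J$ by at most $\eps R+L\tau(R)t$.

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Let $\eps=1$, and write $U$ for $U(t,\cdot)$. Let $G_n$ be the taut string on $[-n,n]$, that is, the minimizer of $\int|G'|^2$ under the constraints $|G-U|\le1/2$ and $G(\pm n)=U(\pm n)$. It minimizes $\int\Phi(G')$ for every convex $\Phi$ (see \cite{LS15}), so $0\le G_n'\le1$. It is convex on intervals where $G_n>U-1/2$, and concave on intervals where $G_n<U+1/2$. A locally uniform limit $G$ of a subsequence inherits these bounds and convexity properties. We claim that $r\coloneqq U-G$ works.

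Take $c\in\,]0,1[$ such that $c\ne u_0(\pm\infty)$ and $G-cx$ is not constant on any interval. This excludes only countably many values. The local extrema of $G-cx$ are then strict and isolated, and they are the points where $G'-c$ changes sign. We have $U=G+1/2$ at each maximum and $U=G-1/2$ at each minimum. Hence the increments of $U-cx$ between consecutive extrema alternate and exceed $1$ in modulus.

Given $n$ consecutive extrema, we can add one point on each side and keep this property. If there is a further extremum on that side, we use it. Otherwise $G-cx$ is monotone on that half-line. It is also unbounded there, because $G-U_0$ is bounded and $c\ne u_0(\pm\infty)$, so a distant point will do.

We now apply Lemma~\ref{lm:trace}, with $R=1$ and the second solution $cx-f(c)t$. It produces $n+1$ alternating increments of $U_0-cx$, so $u_0-c$ changes sign at least $n$ times. Thus, for a.e.\ $c$, the function $G'-c$ has no more sign changes than $u_0-c$. The coarea formula gives $\TV(G')\le\TV(u_0)$.
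\end{proof}

\begin{remark}[Size of the threshold]
The order $\eps$ of the threshold is optimal. Suppose that the contraction held with $A=\vartheta\eps$ for arbitrarily small $\vartheta$. Then it would hold with $A=0$. Comparing a solution with its translates, we would get $\TV(u_\eps(t))\le\TV(u_0)$, contrary to the examples in \cite{CCMS21}.
\end{remark}

We end this section with four properties of $\cN^+_A$. We write
\[
\cE(v;J)\coloneqq\sup_{[x,y]\subset J}\int_x^yv,\qquad M_\ell v(x)\coloneqq\frac1\ell\int_x^{x+\ell}v.
\]

\begin{lemma}\label{lm:N}
Let $J=[a,b]$ and $\ell>0$.
\begin{enumerate}[\upshape(i)]
\item $\cN_A^+(v;J)$ is convex in $v$, non-increasing in $A$, and at most $\int_Jv_+$. Moreover, $\cN^+_{A+B}(v+\tilde v;J)\le\cN_A^+(v;J)+\cN_B^+(\tilde v;J)$.
\item $\int_a^{b-\ell}\big(\cE(v;[x,x+\ell])-A\big)_+\d x\le\ell\,\cN_A^+(v;J)$.
\item If $|v|\le1$, then $\cN^+_{2\ell}(v;J)\le\int_J(M_\ell v)_+\d x$.
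\item If $u\ge0$ and $c\ge0$, there is a function $\tilde u$ on $J$ with $0\le\tilde u\le u$, $\cE(\tilde u-c;J)\le A$ and $\|u-\tilde u\|_{\mathrm L^1(J)}=\cN_A^+(u-c;J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is immediate. For (ii) and (iii), tile the line by intervals $T$ of length $\ell$. Then $\sum_{T\subset J}(\cE(v;T)-A)_+\le\cN_A^+(v;J)$. Also, each subinterval of $J$ consists of whole tiles and at most two shorter pieces, so $\cN^+_{2\ell}(v;J)\le\sum_{T\subset J}(\int_Tv)_+$ if $|v|\le1$. It remains to average over the position of the tiling.

For (iv), let $G(x)\coloneqq\cN_A^+(u-c;[a,x])$. For $x<y$, the definition gives
\[
\Big(\int_x^y(u-c)-A\Big)_+\le G(y)-G(x)\le\int_x^y(u-c)_+.
\]
We take $\tilde u\coloneqq u-G'$.
\end{proof}

\section{Proof of the strong convergence}\label{sec:strong}

In this section, the hypotheses of Theorem~\ref{th:strong} are in force. The contraction shows that, near a typical point, every blow-up of $U_\eps$ at scale $\eps$ has a uniform mean density. We then prove that such blow-ups are trivial. The four lemmas below concern the case $\eps=1$.

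Translates of solutions are now solutions. By Lemma~\ref{lm:comp}, any bound of the form $\cE(u(t)-c;\R)\le A$ therefore persists at later times.

\begin{lemma}[Two-point inequality]\label{lm:two}
Let $U$ be a solution and let $\phi\in\mathrm C^1$. Suppose that $U(t,y)-U(t,x)-\phi(t,y-x)$ has a local maximum at an interior point $(t_0,x_0,y_0)$. Then, with the derivatives of $\phi(t,h)$ evaluated at $(t_0,y_0-x_0)$ and $p\coloneqq\partial_h\phi$,
\[
\partial_t\phi+F\big(p,w(t_0,y_0)\big)-F\big(p,w(t_0,x_0)\big)\le0.
\]
\end{lemma}

\begin{proof}
We maximize locally
\[
U(t,y)-U(s,x)-\phi(t,y-x)-\alpha^{-1}(t-s)^2-|(t,x,y)-(t_0,x_0,y_0)|^2.
\]
As $\alpha\to0$, the maximizers converge to the given point. We subtract the supersolution inequality at $(s,x)$ from the subsolution inequality at $(t,y)$. The terms $2(t-s)/\alpha$ cancel, and the claim follows from the continuity of $w$.
\end{proof}

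Fix $z_0\ge1$ such that $\mu(]0,z_0])>0$.

\begin{lemma}[Decay of the excess]\label{lm:decay}
For each $0<\sigma<1/4$, there is a constant $K$ with the following property. If $\sigma\le c\le1-2\sigma$, $0<\delta\le\sigma$, $A>z_0$ and $\cE(u_0-c;\R)\le A$, then
\[
\cE\big(u(t)-c-\delta;\R\big)\le z_0\qquad\text{for }t\ge KA^2/\delta^2.
\]
\end{lemma}

\begin{proof}
Put $H\coloneqq2A/\delta$ and $k\coloneqq\delta/H\le1$. Let $\psi(h)\coloneqq\delta h-kh^2/2$ on $[0,H]$, and $\psi\coloneqq A$ on $[H,+\infty[$. For a constant $\beta>0$ to be chosen, set
\[
\phi(t,h)\coloneqq ch+\psi(h)+A-\beta kt,\qquad T\coloneqq\frac{A-z_0}{\beta k}\le\frac{2A^2}{\beta\delta^2}.
\]
Since $\phi(T,h)\le(c+\delta)h+z_0$, it suffices to prove that $U(t,x+h)-U(t,x)\le\phi(t,h)$ for $0\le t<T$ and $h\ge0$. This inequality holds for $t=0$ and for $h\le z_0$. It also holds for $h\ge H$, because the initial bound persists.

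If it fails somewhere, then for small $\lambda>0$ the function
\[
U(t,x+h)-U(t,x)-\phi(t,h)-\lambda/(T-t)
\]
has a positive supremum. After replacing $U$ by a limit of spatial translates, up to additive constants, we may assume that the supremum is attained. At a maximum point we have $0<t<T$ and $z_0<h<H$. Let $y\coloneqq x+h$, and omit $t$ from the notation. Maximality gives $U(y+z)-U(y)\le U(x+z)-U(x)$ for all $z$. For $0<z\le z_0$, it also gives
\begin{align*}
U(y+z)-U(y)&\le cz+\psi(h+z)-\psi(h)\le\big(c+\psi'(h)\big)z,\\
U(x+z)-U(x)&\ge cz+\psi(h)-\psi(h-z)=\big(c+\psi'(h)\big)z+kz^2/2.
\end{align*}
Note that $p\coloneqq c+\psi'(h)\in[\sigma,1-\sigma]$. Integrating against $\mu$, we obtain
\[
w(x)-w(y)\ge\frac k2\int_{]0,z_0]}z^2\d\mu,\qquad w(x)\ge\sigma',\qquad w(y)\le1-\sigma',
\]
where $\sigma'\coloneqq\sigma\int_{]0,z_0]}z\d\mu$. Hence $[w(y),w(x)]\cap[\sigma'/2,1-\sigma'/2]$ has length at least $\min\{w(x)-w(y),\sigma'/2\}$. Since $\partial_wF<0$ in $]0,1[^2$, it follows that
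\[
F(p,w(y))-F(p,w(x))\ge2\beta k
\]
for some $\beta>0$ depending only on $\sigma$, $F$ and $\gamma$. With this choice of $\beta$, Lemma~\ref{lm:two} gives $-\beta k+2\beta k\le0$, a contradiction.
\end{proof}

We say that an entire solution $W$ has \emph{uniform density} $c$ if
\[
\sup_{(s,y)\in\R^2}|W(s,y+h)-W(s,y)-ch|=o(|h|)\qquad\text{as }|h|\to\infty.
\]

\begin{lemma}[Rigidity]\label{lm:rigid}
If $W$ has uniform density $c\in\,]0,1[$, then $\cI W\equiv c$. If {\upshape(a)} or {\upshape(b)} holds, then $W(s,y)=W(0,0)+cy-f(c)s$.
\end{lemma}

\begin{proof}
\step{1}{Sliding.} Fix $z\in\supp\mu$ with $z>0$, $d\in\{z,-z\}$ and $\lambda>0$. Let $\psi(h)\coloneqq\lambda\log(1+e^{h/\lambda})$, so that $\psi(h)\ge h_+$ and $0<\psi'<1$. Define
\[
S\coloneqq\sup_{s,x,y}\big(W(s,y)-W(s,x)-\psi(y-x-d)\big).
\]
Since $0<c<1$, the supremum is finite, and $y-x$ is bounded along maximizing sequences. To prove that $S\le cd$, we may thus replace $W$ by a limit of translates and assume that $S$ is attained at some $(s,x,y)$. We omit $s$, and write $w=\cI W$.

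By maximality, the integrand in
\[
w(y)-w(x)=\int\big(W(y+\zeta)-W(x+\zeta)-W(y)+W(x)\big)\d\mu(\zeta)
\]
is non-positive. Lemma~\ref{lm:two} gives $F(p,w(y))\le F(p,w(x))$ for some $p\in\,]0,1[$, and hence $w(y)\ge w(x)$. So the integrand vanishes on $\supp\mu$, and $(s,x+z,y+z)$ is another maximum point. By induction, the same is true of $(s,x+kz,y+kz)$ for all $k\in\N$. As $0\le\partial_yW\le1$, we have
\[
W(y+kz)-W(x+d+kz)\le(y-x-d)_+\le\psi(y-x-d).
\]
Therefore $S\le W(x+d+kz)-W(x+kz)$. The average of the right-hand side over $0\le k<N$ telescopes, and it tends to $cd$ as $N\to\infty$. Thus $S\le cd$.

For the original $W$, this gives $W(s,x+d)-W(s,x)\le cd+\lambda\log2$ for all $s$ and $x$. We let $\lambda\to0$ and use both signs of $d$. It follows that $W(s,y)-cy$ is $z$-periodic in $y$ for every $z\in\supp\mu$. In particular, $\cI W\equiv c$.

\step{2}{Excluding periodic profiles.} Under (a), the set $\supp\mu$ is uncountable, so $W-cy$ does not depend on $y$.

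Under (b), $W$ solves the local equation $\partial_sW+F(\partial_yW,c)=0$. By \cite{Pan13}, if the flux is not affine on any interval, every periodic entropy solution converges to its mean in $\mathrm L^1_\loc$ as $s\to+\infty$. Along a sequence $j\to\infty$, the functions $W(-j,\cdot)-W(-j,0)$ converge uniformly. Let $W_*$ solve the local equation with their limit as initial datum. The local comparison principle gives
\[
\operatorname{osc}_y\big(W(s,y)-cy\big)\le\operatorname{osc}_y\big(W_*(s+j,y)-cy\big)+o(1)\to0.
\]
So again $W-cy$ does not depend on $y$. In both cases, the equation gives $\partial_sW=-f(c)$.
\end{proof}

The next lemma excludes oscillations below the scale of the kernel. Like \cite{DH25}, it draws its dissipation from the identity $\partial_yw=\cI u$.

\begin{lemma}[No fine oscillations]\label{lm:fine}
Assume {\upshape(a)} or {\upshape(b)}, and let $c\in\,]0,1[$. Let $U^n$ be solutions on $[-T_n,+\infty[\,\times\R$, with $T_n\to\infty$, that converge locally uniformly to $cy-f(c)s$. Then $u^n(0,\cdot)\to c$ in $\mathrm L^2_\loc(\R)$.
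\end{lemma}

\begin{proof}
\step{1}{Entropy balance.} For $0<\alpha\le1$, to be fixed below, let
\[
\chi(y)\coloneqq\frac1{1+\alpha^2y^2},\qquad E_n(s)\coloneqq\frac12\int(u^n(s,y)-c)^2\chi(y)\d y.
\]
We must show that $E_n(0)\to0$. By Lemma~\ref{lm:wp} and weak lower semicontinuity, we may replace $U^n$ by viscous solutions with viscosities $\nu_n\to0$. We drop the index $n$. We write $o(1)$ for bounded quantities that tend to zero locally uniformly; for instance, $w=c+o(1)$.

For $\eta\in\mathrm C^2$, let $Q(u,w)\coloneqq\int_c^u\eta'(\xi)\partial_uF(\xi,w)\d\xi$ and $B\coloneqq\partial_wQ-\eta'(u)\partial_wF$. Then
\begin{equation}\label{eq:entropy}
\partial_s\eta(u)+\partial_yQ(u,w)=\nu\partial_y^2\eta(u)-\nu\eta''(u)(\partial_yu)^2+B(u,w)\,\cI u.
\end{equation}

\step{2}{Dissipation.} Take $\eta=(u-c)^2/2$. Then $|Q|\le C\eta$ and $B=b(u)+o(1)$, where
\[
b(u)\coloneqq-\int_c^u\partial_wF(\xi,c)\d\xi.
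\]
The function $b$ is increasing, and $b(u)(u-c)\ge\beta\eta(u)$ on $[0,1]$ for some $\beta>0$. Its primitive $\Psi(u)\coloneqq\int_c^ub$ is convex and satisfies $0\le\Psi\le C\eta$.

Write $\mu=\mu_a+\mu_s$, with $\mu_a$ absolutely continuous and $\mu_s$ singular, and let $\kappa_a$ be the mass of $\mu_a$. The convergence of $U^n$ implies that $\int u(s,y+z)\d\mu_a=\kappa_ac+o(1)$. Using the convexity of $\Psi$ for the singular part, we get
\[
B\,\cI u\le\int\big(\Psi(u(s,y+z))-\Psi(u(s,y))\big)\d\mu_s(z)-\kappa_a\beta\eta(u)+o(1).
\]
Now $|\chi'|+|\chi''|\le C\alpha\chi$ and $\chi(y-z)\le(1+\alpha z)^2\chi(y)$. Also, $\int z^2\d\mu=2\int|z|\gamma<+\infty$. Testing \eqref{eq:entropy} with $\chi$ therefore gives
\begin{equation}\label{eq:energy}
E'+\nu\int(\partial_yu)^2\chi\d y\le(C\alpha-\kappa_a\beta)E+o(1),
\end{equation}
with $C$ independent of $\alpha$.

Under (a), we have $\kappa_a>0$, and we choose $\alpha$ so that $C\alpha\le\kappa_a\beta/2$. Integrating \eqref{eq:energy} over $[-T,0]$, we find $\limsup_nE_n(0)\le C_\alpha e^{-\kappa_a\beta T/2}$ for every $T$. This proves the lemma in case (a).

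\step{3}{Nonlinearity.} Assume (b), and take $\alpha=1$. By \eqref{eq:energy}, $\nu(\partial_yu)^2$ is bounded in $\mathrm L^1_\loc(\R^2)$. In particular, $\nu\partial_yu\to0$ in $\mathrm L^2_\loc(\R^2)$. We now use $\eta(u)\coloneqq F(u,c)-f(c)$ in \eqref{eq:entropy}. The last two terms of that identity are bounded in $\mathrm L^1_\loc(\R^2)$. The function $Z\coloneqq U-cy+f(c)s$ tends to zero locally uniformly, and
\[
\partial_yZ=u-c,\qquad \partial_sZ=-\eta(u)+\nu\partial_yu+o(1).
\]
Testing \eqref{eq:entropy} with $\varphi Z$, where $0\le\varphi\in\mathrm C_c^\infty(\R^2)$, we obtain
\[
\iint\varphi\,\bigg[(u-c)\int_c^u\partial_uF(\xi,c)^2\d\xi-\Big(\int_c^u\partial_uF(\xi,c)\d\xi\Big)^2\bigg]\d y\d s\to0.
\]
By the Cauchy--Schwarz inequality and (b), the bracket is a continuous function of $u$ that is positive for $u\ne c$. Hence $\int_{-1}^0E_n\d s\to0$, and \eqref{eq:energy} gives $E_n(0)\to0$.
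\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Fix $t>0$. By Lemma~\ref{lm:linear}, $U_\eps$ converges locally uniformly to a primitive of $u$. The moment assumption gives $\tau(R)\le CR^{-1-\theta}$.

\step{1}{Control at an intermediate scale.} Let $n=n(\eps)$ be the least integer such that $2^{n(2+\theta)}\ge C_0/\eps$. We fix $C_0$ so large that, for $R=2^n/6$,
\[
3\eps R+4L\tau(R)(t+1)\le\eps2^n.
\]
Let $t_\eps\to t$, and let $J$ be a compact interval. We apply \eqref{eq:local}, with $A=\eps R$, to $u_\eps$ and its translate by $h$. Averaging over $h\in[0,\ell]$ and using Lemma~\ref{lm:N}(i), we get, for small $\eps$,
\[
\cN^+_{\eps2^n}\big(u_\eps(t_\eps)-M_\ell u_\eps(t_\eps);J\big)\le\sup_{0\le h\le\ell}\|u_0-u_0(\cdot+h)\|_{\mathrm L^1(J^{t+1})}.
\]
Moreover, $M_\ell u_\eps(t_\eps)\to M_\ell u(t)$ uniformly on $J$. Letting $\eps\to0$ and then $\ell\to0$, we obtain, for every $c$,
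\begin{equation}\label{eq:meso}
\limsup_{\eps\searrow0}\cN^+_{\eps2^n}\big(u_\eps(t_\eps)-c;J\big)\le\int_J(u(t,x)-c)_+\d x.
\end{equation}

\step{2}{Lowering the threshold.} Fix $0<\sigma<1/4$. For the moment, let $v$ be any solution with $\eps=1$, and let $c,\delta,A$ be as in Lemma~\ref{lm:decay}. Put $T\coloneqq KA^2/\delta^2$. We apply Lemma~\ref{lm:N}(iv) to $v_0$ on $J^T$, and extend the resulting function $\tilde v_0$ by zero. By Lemma~\ref{lm:decay}, the corresponding solution satisfies $\cN^+_{z_0}(\tilde v(T)-c-\delta)=0$. Estimating $v-\tilde v$ by \eqref{eq:local}, we find, for every $R>0$,
\begin{equation}\label{eq:lower}
\cN^+_{z_0+3R+4L\tau(R)T}\big(v(T)-c-\delta;J\big)\le\cN_A^+(v_0-c;J^T).
\end{equation}
Choose $A=2^k$, $R=A/16$ and $\delta=\delta_k\coloneqq2^{-k\theta/4}$. Then $T=K2^{k(2+\theta/2)}$ and $\tau(R)T\le CA^{1-\theta/2}$. So there is $k_0=k_0(\sigma)$ such that the threshold on the left of \eqref{eq:lower} is at most $2^{k-1}$ for all $k>k_0$, and $\sum_{k>k_0}\delta_k\le\sigma$. Applying \eqref{eq:lower} successively for $k=n,n-1,\dots,k_0+1$, we obtain, for $c\in[\sigma,1-3\sigma]$,
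\[
\cN^+_{2^{k_0}}\big(v(S_n)-c-\sigma;J\big)\le\cN^+_{2^n}(v_0-c;J^{S_n}),\qquad\text{with }S_n\le C2^{n(2+\theta/2)}.
\]
Our choice of $n(\eps)$ gives $\eps S_{n(\eps)}\to0$. We rescale the last inequality and combine it with \eqref{eq:meso} at the times $t_\eps-\eps S_n$. With $B_\sigma\coloneqq2^{k_0}$, we conclude that, for all $t_\eps\to t$ and all $J$,
\begin{equation}\label{eq:micro}
\limsup_{\eps\searrow0}\cN^+_{\eps B_\sigma}\big(u_\eps(t_\eps)-c-\sigma;J\big)\le\int_J(u(t,x)-c)_+\d x.
\end{equation}

\step{3}{Blow-up at typical points.} For $j,\ell\in\N$, let
\[
g_\eps(x)\coloneqq\Big(\eps^{-1}\cE\big(u_\eps(t-j\eps)-c-\sigma;[x-\eps\ell,x+\eps\ell]\big)-B_\sigma\Big)_+\in[0,2\ell].
\]
By Lemma~\ref{lm:N}(ii) and \eqref{eq:micro}, every weak-$\ast$ limit of $g_\eps$ is at most $2\ell(u(t)-c)_+$. Hence $g_\eps\to0$ locally in $\mathrm L^1$ on $\{u(t)\le c\}$. Given any sequence $\eps\to0$, we extract a subsequence along which this convergence holds a.e., simultaneously for all $j,\ell\in\N$ and all rational $\sigma$ and $c$ as above. We do the same for $1-u_\eps$. This function solves \eqref{eq:cle} with the flux $-F(1-u,1-w)$, which satisfies our hypotheses.

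Let $D\coloneqq\{0<u(t)<1\}$. For a.e.\ $x\in D$, consider the solutions with $\eps=1$ given by
\[
(s,y)\mapsto\eps^{-1}\big(U_\eps(t+\eps s,x+\eps y)-U_\eps(t,x)\big).
\]
They are precompact, and each limit $W$ is an entire solution. It satisfies $\cE(\partial_yW(s)-c-\sigma;\R)\le B_\sigma$ for all rational $\sigma$ and $c\in[\sigma,1-3\sigma]$ with $c\ge u(t,x)$. This holds first for $s=-j$, and then for all $s$ by persistence. Together with the corresponding bounds for $1-\partial_yW$, it shows that $W$ has uniform density $u(t,x)$.

Lemma~\ref{lm:rigid} now gives $w_\eps(t,x)\to u(t,x)$. Under (a) or (b), Lemmas~\ref{lm:rigid} and~\ref{lm:fine} also give
\begin{equation}\label{eq:window}
\int_0^1|u_\eps(t,x+\eps y)-u(t,x)|\d y\to0\qquad\text{for a.e.\ }x\in D.
\end{equation}

\step{4}{Conclusion.} By dominated convergence, $w_\eps(t)\to u(t)$ in $\mathrm L^1(D\cap J)$. Under (a) or (b), we integrate \eqref{eq:window} over $D\cap J$. Since $u(t)$ and $\mathbf 1_{D\cap J}$ are continuous under translations in $\mathrm L^1_\loc$, we get $u_\eps(t)\to u(t)$ in $\mathrm L^1(D\cap J)$. Outside $D$, the weak-$\ast$ limit is $0$ or $1$, so the convergence is automatically strong. The initial sequence was arbitrary and all functions take values in $[0,1]$, so the theorem follows.
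\end{proof}

\begin{remark}[Conditions (a) and (b)]
For $F=uV(w)$ and $\gamma=\mathbf 1_{[-1,0]}$, both conditions fail. So does the second claim of Lemma~\ref{lm:rigid}: every $1$-periodic density with mean $c$ travels unchanged with speed $V(c)$. In this case, Theorem~\ref{th:strong} asserts only the convergence of $w_\eps$.
\end{remark}

\section{Proof of the local limit on random roads}

Stationary solutions determine $\bar f$ on a closed set of densities. The contraction shows that $\bar f$ is affine on each gap of this set.

\begin{proof}[Proof of Theorem~\ref{th:random}]
Until Step 5, we assume that $\supp\gamma\subset[-R,0]$.

\step{1}{Stationary solutions.} Let $\mathfrak Y$ be the compact metric space of pairs $(F,W)$, where $F\in\mathfrak F$ and $W\colon\R^2\to\R$ satisfies $W(0,0)=0$, $|\partial_sW|\le L$ and $0\le\partial_yW\le1$. The group $\R^2$ acts on $\mathfrak Y$ by
\[
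T_\xi(F,W)\coloneqq\big(F(\xi+\cdot),\,W(\xi+\cdot)-W(\xi)\big).
\]
Let $\mathfrak X$ be the closed invariant subset on which $W$ is an entire solution with flux $F$ and $\eps=1$. Let $\mathfrak M$ be the set of ergodic invariant probability measures on $\mathfrak X$ whose first marginal is $\mathbb P$. For $m\in\mathfrak M$, define
\[
p_m\coloneqq\int W(0,1)\d m,\qquad q_m\coloneqq-\int W(1,0)\d m,\qquad e_k(m)\coloneqq\int\Big|\frac{W(0,k)}k-p_m\Big|\d m.
\]
We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO94}: for continuous $\Phi$ and $m$-a.e.\ $(F,W)$, the functions $\xi\mapsto\Phi(T_{\xi/\eps}(F,W))$ converge weakly-$\ast$ to $\int\Phi\d m$. With $W_\eps\coloneqq\eps W(\cdot/\eps)$, it gives, $m$-a.s.\ and for all $k\in\N$,
\begin{equation}\label{eq:ergodic}
W_\eps\to p_mx-q_mt\ \text{ locally uniformly},\qquad |M_{k\eps}\partial_xW_\eps-p_m|\overset{\ast}{\rightharpoonup}e_k(m)\ \text{ in }\mathrm L^\infty(\R^2).
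\end{equation}
By the first limit and dominated convergence, $e_k(m)\to0$ as $k\to\infty$.

Choose a countable set $\mathfrak M_0\subset\mathfrak M$ whose pairs $(p_m,q_m)$ are dense among those of $\mathfrak M$. Then $\mathbb P$-a.e.\ $F$ has the following two properties.
\begin{enumerate}[(i)]
\item The conclusion of the ergodic theorem holds at $F$ for every continuous function on $\mathfrak F$.
\item For each $m\in\mathfrak M_0$, there is $W^m$ such that $(F,W^m)\in\mathfrak X$ and \eqref{eq:ergodic} holds.
\end{enumerate}
For (ii), it suffices to project a $\sigma$-compact set of full $m$-measure. From now on, we fix such an $F$.

\step{2}{The effective flux.} Applying \eqref{eq:cone} to $W^m_\eps-W^{m'}_\eps$, we get $|q_m-q_{m'}|\le3L|p_m-p_{m'}|$ on $\mathfrak M_0$, and hence on $\mathfrak M$. The closure of $\{(p_m,q_m):m\in\mathfrak M\}$ is thus the graph of a $3L$-Lipschitz function $\bar f$ on a closed set $\mathcal R\subset[0,1]$. This set contains $0$ and $1$, because these constant densities are solutions for every flux in $\mathfrak F$. We extend $\bar f$ affinely to each component of $[0,1]\setminus\mathcal R$.

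We now check the hypothesis of Lemma~\ref{lm:linear}. Fix $p\in[0,1]$ and $t_1\ge0$. Let $P_\eps$ be the solution equal to $px$ at time $t_1$, and let $P$ be the limit of a subsequence. Let $p_-\le p\le p_+$ be the nearest points of $\mathcal R$ on either side. Let $g$ be the affine function that agrees with $\bar f$ on $[p_-,p_+]$, taken constant if $p_-=p_+$. It suffices to prove that
\begin{equation}\label{eq:affine}
\fint_{\mathcal Q}\big(\partial_tP+g(\partial_xP)\big)=0
\end{equation}
for every rectangle $\mathcal Q=[a_1,a_2]\times[b_1,b_2]$ with $a_1>t_1$. Indeed, $P$ then solves a linear transport equation, so $P=px-\bar f(p)(t-t_1)$. Below, $C$ depends only on $\mathcal Q$ and $L$.

\step{3}{Trapping between stationary solutions.} Let $0<\delta<\min\{1,a_1-t_1\}$. Choose $m_\pm\in\mathfrak M_0$ with $|p_{m_\pm}-p_\pm|\le\delta$, and put $v_\eps^\pm\coloneqq\partial_xW_\eps^{m_\pm}$. Choose $k\ge R$ such that $e_n(m_\pm)\le\delta$ for all $n\ge k$, and let $J\coloneqq[b_1,b_2+1]$. By \eqref{eq:ergodic}, for small $\eps$ there is $t_\eps\in[t_1,t_1+\delta]$ such that
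\[
\int_{J^{a_2}}|M_{k\eps}v_\eps^\pm(t_\eps)-p_\pm|\d x\le C\delta\qquad\text{for both signs}.
\]
Let $\tilde P_\eps$ be the solution equal to $px$ at time $t_\eps$, and put $\tilde v_\eps\coloneqq\partial_x\tilde P_\eps$. By comparison, $|\tilde P_\eps-P_\eps|\le L\delta$ for $t\ge t_\eps$. Since $p_-\le p\le p_+$, Lemma~\ref{lm:N}(iii) gives $\cN^\pm_{2k\eps}(p-v_\eps^\pm(t_\eps);J^{a_2})\le C\delta$. Hence, by \eqref{eq:local},
\[
\cN^\pm_{4k\eps}\big(\tilde v_\eps(t)-v_\eps^\pm(t);J\big)\le C\delta\qquad\text{for }a_1\le t\le a_2.
\]
Fix an integer $n\ge4k/\delta$. Lemma~\ref{lm:N}(ii), with $\ell=n\eps$, and \eqref{eq:ergodic} now yield
\begin{equation}\label{eq:trap}
\limsup_{\eps\searrow0}\fint_{\mathcal Q}\operatorname{dist}\big(M_{n\eps}\tilde v_\eps,[p_-,p_+]\big)\le C\delta.
\end{equation}

\step{4}{Local equilibrium.} Extend $\tilde P_\eps$ by $px$ for $t<t_\eps$. Let $\pi_\eps$ be the law in $\mathfrak Y$ of $T_{\xi/\eps}(F,\eps^{-1}\tilde P_\eps(\eps\,\cdot))$, with $\xi$ uniformly distributed in $\mathcal Q$. Along a further subsequence, $\pi_\eps\to\pi$ and $\tilde P_\eps\to\tilde P$.

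The measure $\pi$ is invariant, because a fixed shift moves $\mathcal Q$ by only $O(\eps)$. It is supported in $\mathfrak X$ by stability, and its first marginal is $\mathbb P$ by (i). Let $\pi=\int m\d\Pi(m)$ be its ergodic decomposition. Since $\mathbb P$ is ergodic, $\Pi$-a.e.\ $m$ belongs to $\mathfrak M$, and so $q_m=\bar f(p_m)$. By construction,
\[
\fint_{\mathcal Q}\partial_x\tilde P=\int p_m\d\Pi,\qquad -\fint_{\mathcal Q}\partial_t\tilde P=\int q_m\d\Pi.
\]
By invariance, $\int W(0,n)\d m=np_m$. Thus Jensen's inequality and \eqref{eq:trap} give
\[
\int\operatorname{dist}(p_m,[p_-,p_+])\d\Pi\le C\delta.
\]
Since $|\bar f-g|\le6L\operatorname{dist}(\cdot,[p_-,p_+])$, we obtain
\[
\bigg|\fint_{\mathcal Q}\big(\partial_t\tilde P+g(\partial_x\tilde P)\big)\bigg|=\bigg|\int\big(g(p_m)-\bar f(p_m)\big)\d\Pi\bigg|\le C\delta.
\]
The function $g$ is affine and $|\tilde P-P|\le L\delta$ on $\mathcal Q$. By the divergence theorem, the same bound holds for $P$. Letting $\delta\to0$ proves \eqref{eq:affine}.

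\step{5}{General kernels.} For large $R\in\N$, let $\gamma^R\coloneqq\gamma\mathbf 1_{[-R,0]}/(1-\tau(R))$, and let $\bar f_R$ be the corresponding effective flux. We have $\|\gamma-\gamma^R\|_{\mathrm L^1}=2\tau(R)$. So, if we compare a solution for $\gamma$ with one for $\gamma^R$, the proof of Lemma~\ref{lm:comp} applies with an additional term $2L\tau(R)\delta$ in \eqref{eq:basic}. Solutions with the same datum therefore differ by at most $2L\tau(R)t$.

Taking linear data, we see that $\bar f_R$ converges uniformly to a $3L$-Lipschitz function $\bar f$. The same estimate shows that the hypothesis of Lemma~\ref{lm:linear} holds with $\bar f$ for $\mathbb P$-a.e.\ $F$.
\end{proof}

\begin{thebibliography}{CCDKP23}

\bibitem[AC09]{AC09} B.~Andrews and J.~Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations 246 (2009), 4268--4283.

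\bibitem[BGRS14]{BGRS14} C.~Bahadoran, H.~Guiol, K.~Ravishankar, and E.~Saada, \emph{Euler hydrodynamics for attractive particle systems in random environment}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), 403--424.

\bibitem[BN91]{BN91} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem[BS20]{BS20} A.~Bressan and W.~Shen, \emph{On traffic flow with nonlocal flux: a relaxation representation}, Arch. Ration. Mech. Anal. 237 (2020), 1213--1236.

\bibitem[CG18]{CG18} F.~A.~Chiarello and P.~Goatin, \emph{Global entropy weak solutions for general non-local traffic flow models with anisotropic kernel}, ESAIM Math. Model. Numer. Anal. 52 (2018), 163--180.

\bibitem[CCDKP23]{CCDKP23} G.~M.~Coclite, J.-M.~Coron, N.~De Nitti, A.~Keimer, and L.~Pflug, \emph{A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels}, Ann. Inst. H. Poincar\'e C 40 (2023), 1205--1223.

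\bibitem[CDH25]{CDH25} G.~M.~Coclite, N.~De Nitti, and K.~Huang, \emph{Singular limit for a class of nonlocal conservation laws via compensated compactness}, arXiv:2511.15631 (2025).

\bibitem[CCMS21]{CCMS21} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V.~Spinolo, \emph{Local limit of nonlocal traffic models: convergence results and total variation blow-up}, Ann. Inst. H. Poincar\'e C 38 (2021), 1653--1666.

\bibitem[CCMS23]{CCMS23} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V.~Spinolo, \emph{Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate}, Arch. Ration. Mech. Anal. 247 (2023), Paper No.~18.

\bibitem[CL83]{CL83} M.~G.~Crandall and P.-L.~Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem[DH25]{DH25} N.~De Nitti and K.~Huang, \emph{A Volterra equation approach to the local limit of nonlocal traffic models}, arXiv preprint (December 2025).

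\bibitem[FS15]{FS15} N.~Forcadel and W.~Salazar, \emph{Homogenization of second order discrete model and application to traffic flow}, Differential Integral Equations 28 (2015), 1039--1068.

\bibitem[Ish84]{Ish84} H.~Ishii, \emph{Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 33 (1984), 721--748.

\bibitem[JKO94]{JKO94} V.~V.~Jikov, S.~M.~Kozlov, and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem[KR02]{KR02} K.~H.~Karlsen and N.~H.~Risebro, \emph{A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws}, Nonlinear Anal. 50 (2002), 455--469.

\bibitem[KP17]{KP17} A.~Keimer and L.~Pflug, \emph{Existence, uniqueness and regularity results on nonlocal balance laws}, J. Differential Equations 263 (2017), 4023--4069.

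\bibitem[KP26]{KP26} A.~Keimer and L.~Pflug, \emph{Nonlocal approximation principle for entropy solutions of scalar conservation laws}, arXiv:2605.00635 (2026).

\bibitem[LS15]{LS15} M.~Lifshits and E.~Setterqvist, \emph{Energy of taut strings accompanying Wiener process}, Stochastic Process. Appl. 125 (2015), 401--427.

\bibitem[\L M13]{LM13} R.~M.~\L ochowski and P.~Mi\l o\'s, \emph{On truncated variation, upward truncated variation and downward truncated variation for diffusions}, Stochastic Process. Appl. 123 (2013), 446--474.

\bibitem[Mat82]{Mat82} H.~Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem[Pan13]{Pan13} E.~Yu.~Panov, \emph{On decay of periodic entropy solutions to a scalar conservation law}, Ann. Inst. H. Poincar\'e C 30 (2013), 997--1007.

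\bibitem[SK06]{SK06} A.~Sopasakis and M.~A.~Katsoulakis, \emph{Stochastic modeling and simulation of traffic flow: asymmetric single exclusion process with Arrhenius look-ahead dynamics}, SIAM J. Appl. Math. 66 (2006), 921--944.

\bibitem[Tar79]{Tar79} L.~Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
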